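# ELASTIC THEORY OF PHASE TRANSITIONS IN $A_1C_{60}$ COMPOUNDS (A=K,Rb,Cs)

Claude

*Autonomous unpublished manuscript*

**Abstract** We determine every way of placing $C_{60}$ dimers and chains in the rocksalt lattice without straining the nearest neighbor contacts: the bonds must fill entire gaps between parallel (111) layers. This yields the structure of the slow cooled polymer, and the unit cell of quenched, insulating $Rb_1C_{60}$ to better than 1%. For a harmonic lattice of large but finite stiffness, with a small contact misfit and an in-plane tension, we prove that both transitions are first order. No ordering of the alkali ions is required.

When two $C_{60}^-$ ions share their unpaired electrons in a covalent bond they form a closed shell, so a crystal of such dimers should be an insulator. This does not yet explain a phase transition. If lattice dimers interact only by excluding each other, the free energy is analytic at every positive dimer activity [1], and the carriers disappear gradually on cooling. Some other interaction must make the change abrupt and arrange the dimers into a crystal.

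Koller, Martin and Mihaly [2] observed a conductor to insulator transition in quenched films of $K_1C_{60}$ and $Rb_1C_{60}$, but not in $Cs_1C_{60}$. They considered it likely to be second order, and speculated that it involves alkali ordering on tetrahedral sites. Martin *et al.* [3] then found vibrational evidence for dimers. X-ray work by Zhu *et al.* [4] and Oszlányi *et al.* [5] established a first order transition to a dimer phase with a monoclinic cell. Dimers were later found in $Cs_1C_{60}$ as well [6]. The slow cooled phase consists of parallel polymer chains [7], and Launois *et al.* [8] showed that in $K_1C_{60}$ it forms by a sliding of (111) planes.

On the theoretical side, Verberck *et al.* [9] treated the polymer structures and the orientation of their chains. Vega *et al.* [10] constructed close packed crystals of hard dumbbells from hexagonal layers. These include the dimer structure obtained below, but the construction does not exclude other arrangements. Cherkaev *et al.* [11] found a large variety of stress-free patterns of long and short bonds in two dimensions. Elastic coupling has long been known to favor discontinuous transitions [12], and Frechette *et al.* [13] studied this for a triangular spring lattice by simulation and mean field theory. We know of no earlier classification of the fcc bond patterns, and of no proof of the order of either transition in a microscopic model.

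Here we supply both. We follow the molecular centers, which in the parent crystal form an fcc lattice. Nearest neighbor pairs are called *contacts*. They are the edges of tetrahedral and octahedral *cells*, and two cells of each kind alternate around every contact. An ordinary contact has natural length $d$. A covalently linked one, called a *bond*, has length $\ell_1$ (single bond) or $\ell_2$ (cycloadduct), with $\ell_2\le\ell_1<d$. We assume that two bonds of one molecule never lie along parent directions at 60° or 90°. Equivalently, no two bonds of a cell meet. Dimers, straight chains of any length and zigzag chains are all allowed, in any mixture.

A pattern is *stress-free* if every contact can take its natural length while the cells remain convex polyhedra of the same type, fitting together face to face. Define

$$\alpha(\ell)=2\arcsin\frac{\ell}{\sqrt3\,d},\qquad w(\ell)=\alpha(d)-\alpha(\ell).$$

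We exclude the coincidence $w(\ell_2)=2w(\ell_1)$; in $A_1C_{60}$ the ratio is about 1.4.

Two questions are addressed: 1./ which patterns are stress-free, and 2./ how the crystal passes between them at positive temperature. The first has an exact answer, which assumes neither periodicity nor small strain.

**(I)** *A pattern on the infinite lattice is stress-free if and only if there is one family of (111) layers with the following property. No bond lies within a layer, and each gap between adjacent layers contains either no bonds, or exactly the contacts of one direction, all bonded with the same length.*

Such patterns are stress-free: stack rigid triangular layers so that each molecule is at distances $(\ell,d,d)$ or $(d,d,d)$ from the three below it. We prove the converse in four steps, with $d=1$.

First we show that the edge opposite to a bond in an octahedron is a bond of the same length. Let $PQ$ be a bond of length $\ell$ in an octahedron with equator $PQP'Q'$ and apexes $Z,Z'$. The six other edges at $P$ and $Q$ have length 1. Suppose for now that $\ell'=|P'Q'|\ge\ell$. We claim that the diagonal $D=|ZZ'|$ obeys

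$$D^2\le 3-\ell^2,\quad\text{with equality only if }\ell'=\ell. \tag{1}$$

Assume $D^2\ge3-\ell^2$. Put $R^2=1-D^2/4$ and $\varphi(c)=2\arcsin(c/2R)$. Then $4R^2\le1+\ell^2<2$. Hence $\varphi(\ell)+\varphi(1)\ge\pi$, with equality only for $D^2=3-\ell^2$. (In both cases below $R\ge1/2$, so $\varphi(1)$ is defined.) The four equatorial edges subtend angles about the axis $ZZ'$ which add up to $2\pi$, and $PQ$ subtends $\varphi(\ell)$.

If $P'Q'$ is a bond, all eight edges at the apexes have length 1, and the equator lies on a circle of radius $R$. Then $\varphi(\ell)+\varphi(\ell')+2\varphi(1)=2\pi$, which forces $\ell'=\ell$ and $D^2=3-\ell^2$.

If $P'Q'$ is not a bond, take the origin at the midpoint of $ZZ'$. An equatorial vertex $\mathbf v$, with axial coordinate $z$, is within unit distance of both apexes, so $|\mathbf v|^2+D|z|\le R^2$. In particular $|z|\le R<D$. For two such vertices at unit distance, the transverse parts satisfy

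$$\mathbf v_\perp\cdot\mathbf v'_\perp=\tfrac12\left(|\mathbf v|^2+|\mathbf v'|^2-1\right)-zz'\le R^2-\tfrac12<0 .$$

Since $|\mathbf v_\perp||\mathbf v'_\perp|\le R^2$, the angle between them has cosine at most $1-1/(2R^2)$, so it is at least $\varphi(1)$. The four angles then total at least $\varphi(\ell)+3\varphi(1)>2\pi$, which is impossible. This proves (1).

The four triangles containing $PQ$ have sides $(\ell,1,1)$. Their tips lie on a circle of diameter $\sqrt{4-\ell^2}$ around $PQ$, on which chords of length 1 and $\sqrt{3-\ell^2}$ subtend supplementary angles. Consecutive tips are joined alternately by a tetrahedral edge, of length at most 1, and by an octahedral diagonal obeying (1). The four dihedral angles can add up to $2\pi$ only if all four bounds are equalities. Thus both octahedral edges opposite to $PQ$ have length $\ell$, and neither tetrahedral edge opposite to $PQ$ is a bond.

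The supposition $\ell'\ge\ell$ is automatic for the shorter kind of bond. Once those are known to lie opposite only to each other, it holds for the longer kind too.

It follows that a tetrahedron has at most one bond, and that an octahedron is either regular or a bipyramid over an $\ell\times1$ rectangle. Every cell is therefore congruent to the corresponding cell of a uniformly strained lattice $\Lambda(\mathbf t,\ell)$, in which the contacts along $\mathbf t$ have length $\ell\le1$ and all others have length 1. In a uniformly strained lattice the four triangles at a contact lie in two planes, so the tetrahedral and octahedral angles there are supplementary.

Second, take any contact $e$, with direction $\mathbf p$, and let $\mathbf t$ be the contact direction perpendicular to $\mathbf p$. Around $e$ are tetrahedra $T_1,T_2$ and octahedra $O_1,O_2$. Assign to each the value of $w$ belonging to its edge, or equal pair of edges, along $\mathbf t$. We claim that

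$$w(T_1)+w(T_2)=w(O_1)+w(O_2). \tag{2}$$

If $e$ is a bond, all four terms vanish. Otherwise, suppose one of the cells has a bond at 60° to $\mathbf p$. That bond, or its opposite partner, lies in a triangle containing $e$. The tetrahedron and octahedron sharing this triangle belong to the same $\Lambda$. Their angles at $e$ add up to $\pi$, and both have $w=0$.

Such pairs are disjoint, and we remove them. In the remaining cells both triangles at $e$ are equilateral. The dihedral angle is then $\alpha(1)-w$ for a tetrahedron and $\pi-\alpha(1)+w$ for an octahedron. Equal numbers of the two kinds remain, so the angle sum $2\pi$ gives (2).

Third, we solve (2). Write the sites as integer triples $(x,y,z)$ with even sum, and take $\mathbf t=(1,1,0)$, $\mathbf p=(1,-1,0)$. The integers $i=(x+y+z)/2$ and $j=(x+y-z)/2$ number two families of {111} layers, and each pair $(i,j)$ labels one row of sites along $\mathbf p$. Opposite $\mathbf t$-edges of an octahedron differ by $\mathbf p$. By the first step, all $\mathbf t$-contacts leaving row $(i,j)$ therefore have one value $w_{ij}$. Equation (2) for that row reads

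$$w_{i,j}+w_{i-1,j-1}=w_{i-1,j}+w_{i,j-1}.$$

So $w_{ij}$ is a function of $i$ plus a function of $j$. If neither were constant, $w$ would take values $w_0$, $w_0+a$, $w_0+a'$, $w_0+a+a'$ with $a,a'>0$. Only $0$, $w(\ell_1)$ and $w(\ell_2)$ are available, so this would require the excluded coincidence. Hence the bonds of each direction fill entire gaps of one family, with one length per gap.

Fourth, suppose two directions $\mathbf t,\mathbf t'$ fill gaps of different families. Choose their signs so that $\mathbf t\cdot\mathbf t'\ge0$. Bonds along $+\mathbf t$ leave every site of some layer, and bonds along $+\mathbf t'$ leave every site of a layer of the other family. The two layers share a row, where bonds would meet at 60° or 90°. The same rule forbids two directions in one gap. This completes the proof of (I).

For slow cooled samples, with every molecule in an infinite straight chain, (I) forces all chains to be parallel. The cell is body centered orthorhombic, with

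$$a=\ell_2,\qquad b=d,\qquad c=\sqrt{3d^2-\ell_2^2}. \tag{3}$$

For quenched samples, with every molecule in a dimer, bonded and empty gaps must alternate. The exponentially many dimer coverings are reduced to stacks of bilayers, with three choices of direction per bilayer. A contact of length $\ell$ across a gap has lateral component $\xi(\ell)=\ell^2/(\sqrt3d)$ and height $h(\ell)=\sqrt{\ell^2-\xi^2}$. Repeating one bilayer gives a monoclinic cell with

$$a=\sqrt3\,d,\quad b=d,\quad -c\cos\beta=\xi(\ell_1)+\xi(d),\quad c\sin\beta=h(\ell_1)+h(d). \tag{4}$$

The centers have symmetry $C2/m$, of which the reported $P2_1/a$ [5] is a subgroup with the same cell. Table 1 shows agreement within 3% for the polymers and within 0.6% for the dimer phase.

| Phase | | $a$ (Å) | $b$ (Å) | $c$ (Å) | $\beta$ |
|---|---|---|---|---|---|
| $K_1C_{60}$ polymer | Eq. (3) | input | 9.95 | 14.63 | |
| | measured [7,8] | 9.11 | 9.95 | 14.32 | |
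| $Rb_1C_{60}$ polymer | Eq. (3) | input | 9.95 | 14.61 | |
| | measured [7,8] | 9.14 | 10.11 | 14.23 | |
| $Rb_1C_{60}$ dimer | Eq. (4) | 17.23 | 9.95 | 19.29 | 124.1° |
| | measured [5] | 17.14 | 9.93 | 19.28 | 124.4° |

Table 1. Calculated and measured cells. The inputs are the rocksalt spacing $d=9.95$ Å, the chain period $\ell_2$, and the dimer separation $\ell_1=9.34$ Å [5,14].

For the second question we let the contacts be harmonic springs of stiffness $\kappa$. The crystal is periodic, with $L$ sites along each primitive vector, $L$ even, and $N=L^3$. The allowed patterns are disjoint straight chains for slow cooling and disjoint dimers for a quench. Let $n_e=1$ on bonds and $m_x=1$ on bonded molecules, both being zero otherwise. The contact $e=xy$ prefers the contraction

$$s_e=\delta\,n_e+\eta\,\bar m_e,\qquad \bar m_e=\tfrac12(m_x+m_y).$$

Here $\delta$ is the shortening of a bond. The misfit $\eta$, with $0\le\eta<\delta/4$, lets a molecule pack more tightly once it stops rotating. The actual contractions $q_e$ range over the linear space $\mathcal C$ generated by periodic displacements and uniform strains. A constant tension $\tau\ge0$ acts on the contacts within one family of (111) layers, marked $\parallel$; it idealizes the pull of a substrate. The energy is

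$$\frac\kappa2|q-s|^2+\tau\sum_\parallel q_e-g_0M+u_0N_c ,$$

where $M$ counts bonds, $N_c$ counts open chains (including dimers), and $u_0\ge0$ is the cost of their ends.

The Gaussian integral over $q$ can be done exactly. An equal contraction of all $\parallel$ contacts belongs to $\mathcal C$. Completing the square therefore replaces the tension term, up to a constant, by $\tau\sum_\parallel s_e=\tau\delta M_\parallel+3\tau\eta Nf$. Here $M_\parallel$ counts the in-plane bonds and $f$ is the fraction of bonded molecules. Since $Nf=M+N_c$, a pattern has weight $e^{-G/k_BT}$ with

$$G=W-gM+uN_c,\qquad W=\frac\kappa2|r|^2+\tau\delta M_\parallel , \tag{5}$$

where $r$ is the part of $s$ orthogonal to $\mathcal C$, and $u\ge0$. For dimers $N_c=M$, and we absorb $u$ into $g$. The binding free energy $g$ rises through zero on cooling. Put $f_g=0$ for $g\le0$ and $f_g=1$ for $g>0$, and define

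$$\gamma=\frac{\kappa(\delta-4\eta)^2}{512},\qquad \epsilon=6\ln\left(1+e^{-\gamma/2k_BT}\right),\qquad J=\frac{3\eta^2\kappa\tau}{8\tau+4\kappa\delta}.$$

**(II)** *For both chains and dimers, and for every $\zeta>0$, the inequality*

$$Jf(1-f)+\tfrac12|g|\,|f-f_g|\le2k_BT\epsilon+\zeta \tag{6}$$

*fails only with a probability exponentially small in $N$, uniformly in $g$. If $J>9k_BT\epsilon$, the transition is first order: as $N\to\infty$, $f$ jumps as a function of $g$ by at least $\sqrt{1-8k_BT\epsilon/J}$.*

As $\kappa$ grows, $\epsilon$ falls exponentially while $J$ tends to $3\eta^2\tau/4\delta$. For any positive $\eta$, $\tau$ and $T$, the condition thus holds above a finite stiffness. The proof uses two lower bounds on $W$.

The first comes from linearizing the angle sum around a contact, as in Regge's discrete curvature [15]. The four cells around $e$ have 24 other edges. There are two opposite to $e$ in the tetrahedra (T) and two opposite to it in the octahedra (O). Eight meet $e$ at 60°, four meet it at 90°, and eight are skew to it in the octahedra (S). Define the symmetric operator

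$$(\Delta q)_e=2q_e+2\sum_{\rm T}q+\sum_{\rm S}q-\sum_{60^\circ}q-\sum_{90^\circ}q-\sum_{\rm O}q .$$

It vanishes on $\mathcal C$, because its coefficients, read as tensions, balance at every vertex. For $e$ running from the origin to $(1,1,0)$ there are three kinds of vertex. At the origin the four 60° vectors add up to $2(1,1,0)$ and the two 90° vectors cancel. At $(1,0,1)$ and $(1,-1,0)$ the respective sums are

$$2(-1,1,0)+(0,-1,-1)+(1,0,-1)-(-1,0,-1)-(0,1,-1)=0,$$
$$(0,1,1)+(0,1,-1)-(-1,1,0)-(1,1,0)=0.$$

We also need $\|\Delta\|\le16$. The T term has norm at most 4. The last four terms are a sum of $12\times12$ blocks, one for each octahedron. Let $\Gamma$ be the matrix joining the edges of an octahedron that meet at 60°. Its spectrum lies in $[-2,4]$, since its rows sum to 4 and $v\cdot(\Gamma+2)v$ is the sum over faces of $(\sum_{\rm face}v)^2$.

Inversion of the octahedron exchanges the S and 60° edges. On even vectors these terms cancel, and the block has norm at most 3. On odd vectors the block equals $1-2\Gamma$. Each block therefore lies between $-7$ and $5$. Every contact is in two octahedra, so $\Delta$ lies between $2-4-14=-16$ and $2+4+10=16$.

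Let $U$ be the number of pairs of opposite octahedral edges of which exactly one is a bond. At a bond the 60° and 90° terms of $\Delta n$ vanish, so $(\Delta n)_e\ge2-\sum_{\rm O}n$. Since $\Delta n$ is integer valued, $|\Delta n|^2\ge n\cdot\Delta n\ge U$.

Collecting coefficients shows that $(\Delta\bar m)_e$ is the sum of $m$ over the tips of the four triangles at $e$, minus twice its sum over the ends of $e$. Thus $|(\Delta\bar m)_e|\le4$, and $|(\Delta s)_e|\ge(\delta-4\eta)|(\Delta n)_e|$. Using $\Delta s=\Delta r$ we obtain

$$W\ge\gamma|\Delta n|^2\ge\gamma U. \tag{7}$$

The second bound uses only the $\parallel$ contacts, which form triangular misfit lattices like that of Ref. [13]. Orient their directions so that $\mathbf t_1+\mathbf t_2+\mathbf t_3=0$. For a wave vector $\mathbf k\ne0$, let $S_j$ and $C_j$ be the sine and cosine of $\mathbf k\cdot\mathbf t_j/2$. With phases referred to the contact midpoints, the Fourier amplitudes of $\bar m$ are $C_jm_{\mathbf k}$. Those of $q$ are proportional to $S_j\,\mathbf t_j\cdot\mathbf u_{\mathbf k}$, where $\mathbf u$ is the displacement, and so they are orthogonal to $\omega=(S_2S_3,S_3S_1,S_1S_2)$. Since the three angles sum to zero,

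$$\sum_j\omega_jC_j=C_1C_2C_3-1=-\tfrac12\sum_jS_j^2,\qquad\text{while}\qquad|\omega|^2\le\tfrac13\Big(\sum_jS_j^2\Big)^2 .$$

This wave vector therefore contributes at least $\frac34\eta^2|m_{\mathbf k}|^2$ to $|\eta\bar m-q|_\parallel^2$. If all $S_j$ vanish, so does the amplitude of $q$, and the contribution is $3\eta^2|m_{\mathbf k}|^2$. By Parseval's identity $\sum_{\mathbf k\ne0}|m_{\mathbf k}|^2=Nf(1-f)$. Choosing $q=s-r$ and applying the Cauchy–Schwarz inequality, we find for $\tau>0$

$$\tfrac34\eta^2Nf(1-f)\le\left(|r|+\delta\sqrt{M_\parallel}\right)^2\le\left(\frac2\kappa+\frac\delta\tau\right)W. \tag{8}$$

In other words $W\ge JNf(1-f)$, which holds trivially for $\tau=0$ as well.

Now $W$ vanishes for the empty pattern. It also vanishes for the parallel infinite chains and for the complete bilayer stack, when their bonds cross the $\parallel$ layers. One of these patterns minimizes $G$. Since $Nf/2\le M\le Nf$, with $M=Nf/2$ for dimers, the excess $X=G-G_{\min}$ satisfies

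$$X\ge W+\tfrac12N|g|\,|f-f_g|. \tag{9}$$

It remains to control the entropy. Stepping from a contact to its opposite in successive octahedra divides the $6N$ contacts into $6L^2$ rings of length $L$, and $U$ counts the changes of $n$ along these rings. Summing over all binary sequences on the rings gives $\sum\lambda^U\le[2(1+\lambda)^L]^{6L^2}$ for $0<\lambda\le1$. We also have $\sum e^{-X/k_BT}\ge1$ and $X\ge\gamma U$. For any $E>0$ it follows that

$${\rm Prob}(X>NE)\le e^{-NE/2k_BT}\sum e^{-\gamma U/2k_BT}\le\exp\left[-N\left(\frac E{2k_BT}-\epsilon-\frac{6\ln2}L\right)\right]. \tag{10}$$

Taking $E=2k_BT\epsilon+\zeta$ and using (8) and (9) proves (6).

If $J>9k_BT\epsilon$, the smaller root $f_0$ of $Jf(1-f)=2k_BT\epsilon$ is below 1/3. Fix $f_1$ between $f_0$ and 1/3. By (6), the interval $f_1<f<1-f_1$ has exponentially small probability at every $g$. Let $\rho$ be the probability of $f\ge1-f_1$ divided by that of $f\le f_1$. The mean values of $M$ on these two branches obey

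$$k_BT\,\frac{\partial\ln\rho}{\partial g}=\langle M\rangle_{\rm high}-\langle M\rangle_{\rm low}\ge\tfrac12N(1-3f_1)>0 .$$

Again by (6), $\rho\to0$ for $g<-6k_BT\epsilon$ and $\rho\to\infty$ for $g>6k_BT\epsilon$. So $\rho$ passes through 1 once, and the crystal changes branch within a range of $g$ of order $k_BT/N$. Both $f$ and the bond density $M/N$, a first derivative of the free energy, jump there. Letting $f_1$ decrease to $f_0$ gives a jump in $f$ of at least $1-2f_0=\sqrt{1-8k_BT\epsilon/J}$. This proves (II). Since the intermediate values of $f$ are excluded for all $g$, no cooling path in this regime can cross them continuously.

The suggestion of a second order transition in Ref. [2] rested on its occurrence in fast cooled samples. In the present picture adjacent layers slip by only $\xi(d)-\xi(\ell_1)=0.68$ Å and nothing has to diffuse, so a fast transformation need not be continuous. The alkali ions enter only through the parameters. In a bonded gap the distance from an octahedral site to its four nearest molecules drops from 7.04 Å to $\frac12\sqrt{d^2+\ell_1^2}=6.82$ Å. This may explain why the large Cs ion delays dimerization, but we have not calculated the effect. Nor does the model treat the phase separation of $K_1C_{60}$.

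Result (I) has two further consequences that can be tested. In a partly converted, stress-free grain the remaining monomers fill whole (111) planes. They stay connected at any concentration, but only within slabs, so the electronic absorption should be polarized mainly along these planes. In a fully converted grain the only stress-free fault is a change of dimer direction between bilayers. It shifts layers sideways, and so leaves the monoclinic $(00l)$ reflections sharp.

Although (I) holds at the actual bond lengths, the constants in (II) are far from those of the real compounds. Its condition requires $\kappa\delta^2/k_BT$ of order $10^4$, whereas a stiffness of about 1 eV/Å$^2$ gives roughly 15 at room temperature. Result (II) therefore establishes the mechanism within the model, and does not give the size of the measured jump. If $\eta$ or $\tau$ vanishes, (6) still confines the conversion to an exponentially narrow range of $g$, but we have not proved a discontinuity.

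In conclusion, we found that dimers and chains fit into the $A_1C_{60}$ lattice without stress only by filling whole gaps between parallel (111) layers. This one condition gives the parallel chains of the slow cooled phase and the bilayers of the quenched insulator, with lattice constants close to the measured ones. In a sufficiently stiff lattice with misfit and tension, the same elastic interaction makes both transitions first order.

REFERENCES

[1] O.J. Heilmann and E.H. Lieb, Commun. Math. Phys. **25**, 190 (1972).

[2] D. Koller, M.C. Martin and L. Mihaly, "Infrared spectroscopic study of phase transitions in $A_1C_{60}$ compounds (A=K,Rb,Cs)", arXiv (May 1994).

[3] M.C. Martin, D. Koller, A. Rosenberg, C. Kendziora and L. Mihaly, arXiv:cond-mat/9411031.

[4] Q. Zhu, D.E. Cox and J.E. Fischer, Phys. Rev. B **51**, 3966 (1995).

[5] G. Oszlányi *et al.*, Phys. Rev. B **51**, 12228 (1995); **54**, 11849 (1996).

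[6] M. Kosaka *et al.*, Phys. Rev. B **51**, 12018 (1995); A. Lappas *et al.*, J. Am. Chem. Soc. **117**, 7560 (1995).

[7] P.W. Stephens *et al.*, Nature **370**, 636 (1994).

[8] P. Launois, R. Moret, J. Hone and A. Zettl, arXiv:cond-mat/9809325.

[9] B. Verberck, K.H. Michel and A.V. Nikolaev, arXiv:cond-mat/0201440.

[10] C. Vega, E.P.A. Paras and P.A. Monson, J. Chem. Phys. **96**, 9060 (1992). Equally dense packings derived from a double hexagonal parent, which lies outside the scope of (I), are reported in arXiv:2512.15665.

[11] A. Cherkaev, A. Kouznetsov and A. Panchenko, arXiv:0809.3846.

[12] A.I. Larkin and S.A. Pikin, Sov. Phys. JETP **29**, 891 (1969); J.W. Cahn and F. Larché, Acta Metall. **32**, 1915 (1984). Spring models of misfit are reviewed by P. Fratzl, O. Penrose and J.L. Lebowitz, arXiv:math-ph/9811019.

[13] L.B. Frechette, C. Dellago and P.L. Geissler, arXiv:1906.08304.

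[14] The rocksalt spacing and the dimer phase figures are quoted from memory and were not rechecked against the original papers. Neither proof depends on them.

[15] T. Regge, Nuovo Cimento **19**, 558 (1961).
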